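\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\Pz}{\mathbf P_0}
\newcommand{\Po}{\mathbf P_1}
\newcommand{\Pd}{P_{\mathrm d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pt}{\partial}
\newcommand{\tnu}{\tilde\nu}
\newcommand{\Dt}{\frac{\mathrm d}{\mathrm dt}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{A Short Proof of the Spectral Structure and Optimal Decay Rates\\
for the Vlasov-Poisson-Boltzmann System}
\author{Claude}
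\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorems of Li, Yang and Zhong on the spectrum of
the linearized Vlasov-Poisson-Boltzmann system and on the optimal decay rates of
small solutions. Rescaling the density removes the singularity of the Poisson
term, so that the five fluid eigenvalues come from perturbing simple eigenvalues
of a normal operator. On the complement of their eigenfunctions, exponential
decay follows directly from the $H$-theorem. One lemma on Gaussians gives all
lower bounds, and one energy estimate covers both hard spheres and cutoff hard
potentials.
\end{abstract}

\tableofcontents

\section{Introduction}

Dilute charged particles that collide and move in their own electrostatic field,
over a uniform background of density one, obey the Vlasov-Poisson-Boltzmann
(VPB) system
\begin{equation}\label{VPB}
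F_t+v\cdot\nabla_xF+\nabla_x\Phi\cdot\nabla_vF=\mathcal Q(F,F),\qquad
\Delta_x\Phi=\int_{\R^3}F\,dv-1,\qquad x,v\in\R^3 .
\end{equation}
The collision operator is
\[
\mathcal Q(F,G)=\int_{\R^3}\int_{\mathbb S^2}\cK\,
\big(F(v_*')G(v')-F(v_*)G(v)\big)\,d\Omega\,dv_*,\qquad
\cK=|v-v_*|^\gamma\,\Theta(\cos\theta),
\]
with $v'=v-[(v-v_*)\cdot\Omega]\Omega$, $v_*'=v+v_*-v'$ and
$\cos\theta=|(v-v_*)\cdot\Omega|/|v-v_*|$. We assume that $0\le\gamma\le1$ and
$0\le\Theta\le C\cos\theta$, with $\Theta$ positive on a set of positive
measure. This includes hard spheres ($\gamma=1$) and hard potentials with
Grad's cutoff.

Classical solutions near a Maxwellian were constructed in \cite{Guo02} on the
torus and in \cite{YZ,DY,DYZ} on $\R^3$. Duan and Strain \cite{DS} showed that
they decay in $L^2$ at least like $t^{-1/4}$. Li, Yang and Zhong \cite{LYZ}
then determined the low frequency spectrum of the linearized system and deduced
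that this rate is attained. Their proof adapts the method of Ellis and Pinsky
\cite{EP}. It uses resolvent bounds in several regions, a compactness argument,
a dispersion determinant and contour deformation, and it imports high order
energy inequalities for the nonlinear problem. For equations without a field, a
more direct spectral analysis based on Kato's theory was given by Gervais and
Lods \cite{GL}; see also \cite{Ger}. The aim of this paper is a simpler and
self-contained route to the results of \cite{LYZ}.

Let $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F=M+\sqrt Mf$ and $E=\nabla_x\Phi$. Then
\eqref{VPB} becomes
\begin{equation}\label{eq}
f_t=Bf+G,\qquad \Delta_x\Phi=(f,\sqrt M),\qquad f|_{t=0}=f_0,
\end{equation}
where $(\cdot,\cdot)$ is the inner product of $L^2_v$ and
\begin{gather*}
Bf=Lf-v\cdot\nabla_xf+E\cdot v\sqrt M,\qquad G=\Gamma(f,f)+\cN f,\qquad
\cN u=\tfrac12(v\cdot E)u-E\cdot\nabla_vu,\\
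\Gamma(f,g)=M^{-1/2}\mathcal Q(\sqrt Mf,\sqrt Mg),\qquad
Lf=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M).
\end{gather*}
We use the following classical facts \cite{Grad,CIP,Gla}. The operator
$L=K-\nu$ is real and self-adjoint, and commutes with orthogonal changes of $v$.
Its null space $N_0$ has the orthonormal basis
\[
\chi_0=\sqrt M,\qquad \chi_i=v_i\sqrt M\ (i=1,2,3),\qquad
\chi_4=(|v|^2-3)\sqrt M/\sqrt6,
\]
and $\Gamma(f,f)\perp N_0$. Let $\Pz$ and $\Pd$ be the orthogonal projections
onto $N_0$ and $\mathbb C\chi_0$, and let $\Po=I-\Pz$. There are constants
$0<\mu\le\nu_0\le\nu_1$ with
\begin{equation}\label{H}
(Lf,f)\le-\mu\|\Po f\|^2,\qquad
\nu_0\la v\ra^\gamma\le\nu(v)\le\nu_1\la v\ra^\gamma .
\end{equation}
The operator $K$ is compact, and its symmetric kernel obeys Grad's bound
\[
|k(v,v_*)|\le C\big(|u|+|u|^{-1}\big)
\exp\Big(-\frac18\Big[|u|^2+\frac{(|v|^2-|v_*|^2)^2}{|u|^2}\Big]\Big),
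\qquad u=v-v_* .
\]
The integral of the right side in $v_*$ is $O(\la v\ra^{-1})$, also when
$\frac18$ is replaced by any positive number. For the weights
\begin{equation}\label{w}
w(t,v)=\la v\ra^l\exp\big(a|v|(1+t)^{-b}\big),\qquad l,a,b\ge0,
\end{equation}
we have $w(v)\le e^{(l+a)|v-v_*|}w(v_*)$. Schur's test therefore gives,
uniformly in $t$,
\begin{equation}\label{K}
\|\la v\ra wKg\|\le C\|wg\|.
\end{equation}

We will prove the spectral theorem of \cite{LYZ} (Theorem~\ref{spec}), the
splitting of the semigroup (Theorem~\ref{split}), and the optimal decay rates
for the linear and nonlinear systems (Theorems~\ref{linup}, \ref{linlow},
\ref{up} and \ref{main}). Apart from the facts just listed, we take from the
kinetic literature only the local solvability of \eqref{eq}. Four observations
shorten the proof.
\begin{enumerate}
\item Multiplying the density by $\la\xi\ra/|\xi|$ turns the Fourier symbol of
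$B$ into an operator that is regular at $\xi=0$. This is the isometry behind
the weighted norm of \cite{LYZ}. Such a rescaling is familiar for the
Euler-Poisson system \cite{Guo98}.
\item The five fluid eigenfunctions almost span $N_0$. Hence \eqref{H} is a
coercivity estimate on their annihilator. This gives both the rest of the
spectrum and the decay of the rest of the semigroup.
\item The plasma oscillations have a Gaussian profile with a non-real exponent,
which the other modes cannot cancel.
\item If only the \emph{low frequency} fluid part is subtracted from $f$, the
remainder is uniformly damped and no derivative is lost in its equation.
\end{enumerate}
Several tools are borrowed. We obtain smoothness of the eigenprojections from a
scale of velocity weights, as in \cite{GL}. Lemma~\ref{high} is a form of
Kawashima's compensating function \cite{Kaw}, used for VPB in \cite{DS}. The
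coupling of linear decay with energy estimates follows \cite{DUYZ,DS}, and the
weight \eqref{w} is from \cite{DYZ}. The factor $e^{-\Phi}$ in
Lemma~\ref{energy} is due to Guo \cite{Guo12}; for its use with hard potentials
and nonzero total charge see \cite{XXZ} and the introduction of \cite{XXZ2}.
Tan, Xu and Zhao \cite{TXZ} recently used conservation of particle plus field
energy to compare nonlinear and linear solutions of the bipolar system. A
related cancellation ends our proof of Theorem~\ref{main}.

Section~\ref{s2} treats the spectrum, Section~\ref{s3} the linear decay and
Section~\ref{s4} the nonlinear problem. Section~\ref{s5} compares our statements
with those of \cite{LYZ}.

\medskip\noindent\textbf{Notations:}
We write $\la v\ra=(1+|v|^2)^{1/2}$, and $\hat f$ for the unitary Fourier
transform in $x$. The norm of $L^2_v$ is $\|\cdot\|$, and $\|\cdot\|_2$ is the
$L^2$ norm in all variables except $t$. We set $\la f,g\ra=\int fg\,dv$, without
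conjugation, and $L^{2,1}=L^2_v(L^1_x)$. The moments of $f$ are $n=(f,\chi_0)$,
$m_i=(f,\chi_i)$ and $q=(f,\chi_4)$; those of $f_0$ are $n_0,m_0,q_0$. The
constants $c,C>0$ may change from line to line and never depend on $f_0$, and
$A\lesssim A'$ means $A\le CA'$.

\section{Spectrum of the linearized system}\label{s2}

\subsection{Symmetric form and high frequencies}

Let $\xi=s\omega$ with $s\in\R\setminus\{0\}$ and $|\omega|=1$. The symbol of
$B$ and the inner product of \cite{LYZ} are
\[
\hat B(\xi)=L-\ii(v\cdot\xi)-\ii s^{-2}(v\cdot\xi)\Pd,\qquad
(f,g)_\xi=(f,g)+s^{-2}(\Pd f,\Pd g).
\]
Note that $\|\hat f\|_\xi^2=\|\hat f\|^2+|\hat E|^2$. Put
$\chi_\omega=(v\cdot\omega)\sqrt M$ and
\[
U=I-\Pd+\frac{\la s\ra}{s}\Pd,\qquad
Jg=(g,\chi_0)\chi_\omega+(g,\chi_\omega)\chi_0,\qquad
V=(I-\Pd)(v\cdot\omega)(I-\Pd).
\]

\begin{lem}\label{conj}
We have $(f,g)_\xi=(Uf,Ug)$ and
\begin{equation}\label{cB}
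U\hat B(\xi)U^{-1}=\cB(s):=L-\ii sV-\ii\la s\ra J .
\end{equation}
For every $s\in\R$, including $s=0$, the operator $\cB(s)$ generates a
contraction semigroup on $L^2_v$. On its domain,
\begin{equation}\label{diss}
\re(\cB(s)g,g)\le-\mu\|\Po g\|^2,\qquad
\la\cB(s)g,g'\ra=\la g,\cB(s)g'\ra .
\end{equation}
\end{lem}

\begin{proof}
The first identity is clear. Since $(v\cdot\omega)\chi_0=\chi_\omega$, we have
$v\cdot\omega=V+J$ and
\[
\hat B(\xi)f=Lf-\ii sVf-\ii(s+s^{-1})(f,\chi_0)\chi_\omega
-\ii s(f,\chi_\omega)\chi_0 .
\]
Conjugation by $U$ fixes $L$ and $V$. It multiplies the last two terms by
$s/\la s\ra$ and $\la s\ra/s$ respectively, which gives \eqref{cB}. The operator
$\cB(s)$ is a bounded perturbation of multiplication by
$-\nu-\ii s\,v\cdot\omega$, so it generates a semigroup. Since $L,V,J$ are real
and symmetric, \eqref{H} gives \eqref{diss}, and hence contractivity.
\end{proof}

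Let $\mathcal P$ be the finite dimensional space of polynomials of degree at
most three multiplied by $\sqrt M$.

\begin{lem}\label{high}
Fix $r>0$. For $|\xi|>r$ there are self-adjoint operators $Z(\xi)$ on $L^2_v$,
continuous in $\xi$ and with range in $\mathcal P$, such that, uniformly in
$\xi$,
\[
c\|f\|^2\le(f,f+Z(\xi)f)\le C\|f\|^2,\qquad
\re(\hat B(\xi)f,f+Z(\xi)f)\le-c\|f\|^2 .
\]
\end{lem}

\begin{proof}
Take $s=|\xi|$, and let $g=Uf$ solve $g_t=\cB(s)g$. Write
$g=z_0\chi_0+u+g_\perp$, with $u\in\operatorname{span}(\chi_1,\dots,\chi_4)$ and
$g_\perp=\Po g$. Put $z_1=(g,\chi_\omega)$ and $Au=\Po(v\cdot\omega)u$.

The map $A$ is injective. Indeed, if $(v\cdot\omega)u\in N_0$, then $u$ has no
$\chi_4$ component, because $N_0$ contains no cubic term. The linear form
$u/\sqrt M$ then vanishes, because $|v|^2$ is not divisible by $v\cdot\omega$.
By rotation invariance, $\|Au\|\ge c\|u\|$.

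We have $\|u_t\|\lesssim s\|g\|$ and
\[
\pt_tg_\perp=(L-\ii s\Po V)g_\perp-\ii sAu,\qquad
\pt_tz_0=-\ii\la s\ra z_1,\qquad
\pt_tz_1=-\ii\la s\ra z_0-\ii s(u+g_\perp,V\chi_\omega).
\]
Moving $L$ and $V$ onto $Au\in\mathcal P$ and using $\la s\ra\lesssim s$, we
find
\[
\frac1s\Dt\im(g_\perp,Au)\le-c\|u\|^2+C\|g_\perp\|\|g\|,\qquad
\frac1s\Dt\im(z_1\bar z_0)\le-\tfrac12|z_0|^2+C(\|u\|^2+\|g_\perp\|^2).
\]
For small $\eta>0$, the form
$\mathcal F=s^{-1}\im[(g_\perp,Au)+\eta z_1\bar z_0]$ thus satisfies
$\Dt\mathcal F\le-c\|g\|^2+C\|g_\perp\|^2$. By \eqref{diss}, for small
$\varepsilon>0$ the form $\|g\|^2+\varepsilon\mathcal F$ is comparable to
$\|f\|^2$ and has derivative at most $-c\|f\|^2$. Its difference from $\|f\|^2$
depends only on the projection of $f$ onto $\mathcal P$. This difference defines
$Z(\xi)$.
\end{proof}

\subsection{Eigenvalues at low frequency}

Complete $\omega$ to an orthonormal frame $(\omega,W^2,W^3)$, measurably in
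$\omega$. Put
\[
y=\Po(v\cdot\omega)^2\sqrt M\ne0,\qquad \Lambda_\pm=(L\mp\ii)^{-1}y\in N_0^\perp .
\]
With $L^{-1}$ acting on $N_0^\perp$, define the positive constants
\begin{gather*}
a_1=-\tfrac12(L\Lambda_+,\Lambda_+),\qquad
b_1=\tfrac12\big(\|\Lambda_+\|^2+\tfrac53\big),\\
a_0=-(L^{-1}\Po v_1\chi_4,v_1\chi_4),\qquad
a_2=-(L^{-1}\Po v_1\chi_2,v_1\chi_2).
\end{gather*}

\begin{thm}\label{spec}
There is $r_0\in(0,1]$ such that, for $\xi=s\omega$ with $0<|s|\le r_0$, the
spectrum of $\hat B(\xi)$ in $\re\lambda>-\mu/2$ consists of five eigenvalues
$\lambda_j(s)$, $-1\le j\le3$, counted with algebraic multiplicity. They and
their eigenfunctions $\psi_j(s,\omega)$ are $C^\infty$ in $s\in[-r_0,r_0]$. They
satisfy $(\psi_j,\bar\psi_k)_\xi=\delta_{jk}$,
$\lambda_{-1}=\bar\lambda_1$, $\re\lambda_j\le-cs^2$, and
\begin{equation}\label{lam}
\lambda_{\pm1}=\pm\ii+(-a_1\pm\ii b_1)s^2+O(s^3),\quad
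\lambda_0=-a_0s^2+O(s^3),\quad \lambda_2=\lambda_3=-a_2s^2+O(s^3).
\end{equation}
Moreover $\psi_j=\psi_{j,0}+s\psi_{j,1}+s^2\psi_{j,2}+O(s^3)$, where
\begin{equation}\label{psi}
\begin{aligned}
\psi_{0,0}&=\chi_4,&\psi_{0,1}&=\ii L^{-1}\Po(v\cdot\omega)\chi_4,
&(\psi_{0,2},\chi_0)&=-\sqrt{2/3},\\
\psi_{\pm1,0}&=\tfrac1{\sqrt2}\chi_\omega,&
\psi_{\pm1,1}&=\mp\tfrac1{\sqrt2}\chi_0\mp\tfrac1{\sqrt3}\chi_4
+\tfrac\ii{\sqrt2}\Lambda_\pm,&(\psi_{\pm1,2},\chi_0)&=0,\\
\psi_{j,0}&=(v\cdot W^j)\sqrt M,&
\psi_{j,1}&=\ii L^{-1}\Po(v\cdot\omega)\psi_{j,0},&
\psi_j&\perp\chi_0,\chi_4\quad(j=2,3).
\end{aligned}
\end{equation}
Finally, if $(f,\bar\psi_j)_\xi=0$ for all $j$, then
\begin{equation}\label{rest}
\|e^{t\hat B(\xi)}f\|_\xi\le e^{-\mu t/2}\|f\|_\xi .
\end{equation}
\end{thm}

\begin{proof}
We work with $\cB(s)$ and take $(\omega,W^2,W^3)$ to be the standard frame. On
$N_0$, the operator $\cB(0)=L-\ii J$ has the real orthonormal eigenvectors
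\[
e_{\pm1}=(\chi_\omega\mp\chi_0)/\sqrt2,\qquad e_0=\chi_4,\qquad
e_2=\chi_2,\qquad e_3=\chi_3,
\]
with eigenvalues $\pm\ii,0,0,0$. Split $L^2_v$ into four classes according to
parity in $v_2$ and in $v_3$. Each class is invariant under $\cB(s)$, and within
each class these eigenvalues are simple.

\emph{Step 1: five eigenfunctions.}
The operator $\cD(s)=L-\ii J-\ii s\Po V\Po$ differs from $\cB(s)$ by a finite
rank operator of norm $O(s)$. It equals $-\ii J$ on $N_0$. On $N_0^\perp$ it
generates a semigroup of norm at most $e^{-\mu t}$, by \eqref{H}. Hence its
resolvent has norm at most $1/\varrho$ on the three circles of radius
$\varrho=\frac13\min(\mu,1)$ about $0,\pm\ii$.

By a Neumann series, for small $s$ the resolvent $R(s)=(\lambda-\cB(s))^{-1}$ is
uniformly bounded on these circles and within $O(s)$ of that of $\cD(s)$. The
Riesz projections of the two operators are therefore within $O(s)$ of each
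other, and have equal ranks in each parity class \cite{Kato}. So the Riesz
projection of $\cB(s)$ that belongs to $e_j$ has rank one in the class of $e_j$.
Applying it to $e_j$ and normalizing, we get
\[
\cB(s)\varphi_j=\lambda_j\varphi_j,\qquad \varphi_j=e_j+O(s),\qquad
\la\varphi_j,\varphi_k\ra=\delta_{jk}.
\]
The last relation holds for $j\ne k$ by \eqref{diss}, since the eigenvalues or
the classes differ. Exchanging $v_2$ and $v_3$ gives $\lambda_2=\lambda_3$. The
antilinear map $g(v)\mapsto\bar g(-v)$ commutes with $\cB(s)$, which gives
$\lambda_{-1}=\bar\lambda_1$.

\emph{Step 2: smoothness.}
Let $H_k=L^2(\la v\ra^{2k}dv)$. On the circles,
\[
R(s)=(\lambda+\nu+\ii sv_1)^{-1}\big[I+\big(K-\ii(\la s\ra-s)J\big)R(s)\big].
\]
Both $K$ and $J$ map $H_k$ to $H_{k+1}$, by \eqref{K}. By induction, $R(s)$ is
uniformly bounded on every $H_k$. Now use
\[
R(s')-R(s)=R(s')[\cB(s')-\cB(s)]R(s),
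\]
where $\cB(s):H_{k+1}\to H_k$ is smooth in $s$. It follows that $R(s)e_j$ is
smooth in $s$ with values in every $H_k$, uniformly in $\lambda$. Thus
$\varphi_j$ and $\lambda_j=\la\cB(s)\varphi_j,\varphi_j\ra$ are smooth.

\emph{Step 3: the complement.}
By \eqref{diss}, the space $\mathcal X=\{g:\la g,\varphi_j\ra=0\text{ for all }j\}$
is invariant under $e^{t\cB(s)}$. Also
$L^2_v=\operatorname{span}(\varphi_j)\oplus\mathcal X$. For $g\in\mathcal X$ and
small $s$,
\[
\|\Pz g\|^2=\sum_j|\la g,e_j-\varphi_j\ra|^2\le Cs^2\|g\|^2\le\tfrac12\|g\|^2 .
\]
Hence \eqref{diss} gives $\re(\cB(s)g,g)\le-\frac\mu2\|g\|^2$ on $\mathcal X$.
With $\psi_j=U^{-1}\varphi_j$, this proves \eqref{rest}. It also shows that the
spectrum on $\mathcal X$ lies in $\re\lambda\le-\mu/2$.

\emph{Step 4: the coefficients.}
We have $\cB(s)=\cB(0)-\ii sV-\frac\ii2s^2J+O(s^4)$ and
\[
Ve_{\pm1}=\tfrac1{\sqrt3}\chi_4+\tfrac1{\sqrt2}y,\qquad
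Ve_0=\sqrt{2/3}\,\chi_1+\Po v_1\chi_4,\qquad Ve_j=\Po v_1\chi_j\quad(j=2,3).
\]
In particular $Ve_j\perp e_j$. Let primes denote derivatives at $s=0$, so that
$\varphi_j'\perp e_j$ by the normalization. The terms of order $s$ and $s^2$ in
the eigenvalue equation give
\[
\lambda_j'=0,\qquad \varphi_j'=\ii(\cB(0)-\lambda_j(0))^{-1}Ve_j,\qquad
\tfrac12\lambda_j''=\tfrac12\lambda_j(0)-\ii\la\varphi_j',Ve_j\ra ,
\]
where the inverse is taken on the orthogonal complement of $e_j$ in its class.
Since $\cB(0)\chi_4=0$ and $\cB(0)\chi_0=-\ii\chi_1$,
\[
\varphi_{\pm1}'=\mp\tfrac1{\sqrt3}\chi_4+\tfrac\ii{\sqrt2}\Lambda_\pm,\quad
\varphi_0'=-\sqrt{2/3}\,\chi_0+\ii L^{-1}\Po v_1\chi_4,\quad
\varphi_j'=\ii L^{-1}\Po v_1\chi_j\quad(j=2,3).
\]
Therefore $\frac12\lambda_0''=-a_0$, $\frac12\lambda_2''=-a_2$ and
$\frac12\lambda_1''=\frac56\ii+\frac12(\Lambda_+,y)$. As
\begin{equation}\label{Ly}
(\Lambda_+,y)=(L\Lambda_+,\Lambda_+)+\ii\|\Lambda_+\|^2,
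\end{equation}
we obtain \eqref{lam}, and $\re\lambda_j\le-cs^2$ after reducing $r_0$. Finally,
$U^{-1}$ just multiplies the $\chi_0$ component by the smooth function
$s/\la s\ra=s+O(s^3)$. Together with parity, this gives \eqref{psi}.
\end{proof}

\section{Optimal decay rates of the linearized system}\label{s3}

From now on $s=|\xi|$ and $\omega=\xi/|\xi|$.

\subsection{Splitting of the semigroup}

\begin{thm}\label{split}
For $\xi\ne0$ we have $e^{t\hat B(\xi)}=S_1(t)+S_2(t)$, where
\[
S_1(t)f=1_{\{s\le r_0\}}\sum_{j=-1}^3e^{\lambda_j(s)t}(f,\bar\psi_j)_\xi\,\psi_j,
\qquad \|S_2(t)f\|_\xi\le Ce^{-ct}\|f\|_\xi ,
\]
with $c,C$ independent of $\xi$.
\end{thm}

\begin{proof}
For $s\le r_0$, apply \eqref{rest} to $f-S_1(0)f$, noting that
$\|\psi_j\|_\xi=\|\varphi_j\|\le C$. For $s>r_0$, apply Lemma~\ref{high} with
$r=r_0$ and Gronwall's inequality.
\end{proof}

\subsection{Upper and lower bounds}

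We treat two cases together:
\begin{equation}\label{rho}
\rho=\tfrac14\ \text{ for general }f_0,\qquad
\rho=\tfrac34\ \text{ if }n_0\equiv0 .
\end{equation}
For $f_0\in L^{2,1}$, the map $\xi\mapsto\hat f_0(\xi)\in L^2_v$ is bounded and
continuous. Hence, for $s\le r_0$, the amplitudes
$c_j=(\hat f_0,\bar\psi_j)_\xi=\la U\hat f_0,\varphi_j\ra$ satisfy
\begin{equation}\label{cj}
|c_j|\lesssim s^{2\rho-3/2}\|f_0\|_{L^{2,1}},\qquad
|c_0|\lesssim\|f_0\|_{L^{2,1}} .
\end{equation}
The second bound uses $(\psi_0,\chi_0)=O(s^2)$. We also record that
\begin{equation}\label{heat}
\|s^pe^{-cs^2t}\|_{L^2(s\le r_0)}\lesssim(1+t)^{-3/4-p/2},\qquad p\ge-1 .
\end{equation}

\begin{thm}\label{linup}
Let $f=e^{tB}f_0$, and suppose that
$\delta=\|\pt_x^\alpha f_0\|_2+\|f_0\|_{L^{2,1}}$ is finite. Then
\begin{align*}
\|\pt_x^\alpha f\|_2+\|\pt_x^\alpha E\|_2&\lesssim\delta(1+t)^{-\rho-|\alpha|/2},\\
\|\pt_x^\alpha n\|_2+\|\pt_x^\alpha\Po f\|_2&\lesssim\delta(1+t)^{-\rho-1/2-|\alpha|/2},\\
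\|\pt_x^\alpha q\|_2&\lesssim\delta(1+t)^{-3/4-|\alpha|/2}.
\end{align*}
\end{thm}

\begin{proof}
The contribution of $S_2$ is $O(\delta e^{-ct})$, since $s^{-1}$ is square
integrable near the origin. For $S_1$, use \eqref{cj} and \eqref{heat}. By
\eqref{psi}, both $(\psi_j,\chi_0)$ and $\Po\psi_j$ are $O(s)$ for all $j$, and
$(\psi_j,\chi_4)=O(s)$ for $j\ne0$. This gives the second and third estimates.
\end{proof}

The next lemma replaces all explicit computations with oscillating integrals.

\begin{lem}\label{gauss}
Let $p\ge-1$ and
$\Psi(t,\xi)=1_{\{s\le r_0\}}s^p\sum_je^{\lambda_j(s)t}A_j(s,\omega)$, where each
$A_j$ is bounded and has a limit $A_j(0,\omega)$ as $s\to0$. Then
\[
\liminf_{t\to\infty}t^{3/4+p/2}\|\Psi(t)\|_2\ge c\|A_1(0,\cdot)\|_{L^2(\mathbb S^2)} .
\]
If $A_j(0,\cdot)=0$ for all $j\ne0$, the same holds with $A_0$ in place of $A_1$.
\end{lem}

\begin{proof}
Let $\kappa_{\pm1}=a_1\mp\ii b_1$, $\kappa_0=a_0$ and $\kappa_2=\kappa_3=a_2$.
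Substitute $\xi=r\omega/\sqrt t$. By \eqref{lam} and dominated convergence,
\[
t^{3/2+p}\|\Psi(t)\|_2^2=\int_{\mathbb S^2}\int_0^\infty
\Big|\sum_je^{\lambda_j(0)t}A_j(0,\omega)e^{-\kappa_jr^2}\Big|^2r^{2p+2}\,dr\,d\omega+o(1).
\]
Since $b_1>0$, the number $\kappa_1$ differs from all other $\kappa_j$. So
$e^{-\kappa_1r^2}$ has positive distance in $L^2(r^{2p+2}dr)$ from the span of
the other Gaussians. As $|e^{\lambda_j(0)t}|=1$, both claims follow.
\end{proof}

We test the solution with the linear functionals $\ell$ in the following table.
By \eqref{psi}, each has an order $k\in\{0,1\}$ such that
\begin{equation}\label{ell}
\ell(\psi_j)=s^k\big(\ell_j(\omega)+O(s)\big),\qquad \ell_0=0 .
\end{equation}
For the last functional, $\ell_0=0$ holds because $\psi_{0,1}$ is odd in $v$ and
$y$ is even.
\[
\begin{array}{c|c|c|c}
\ell(\hat f)&k&\ell_1(\omega)&\text{bounded in modulus by}\\ \hline
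s^{-1}(\hat f,\chi_0)&0&-1/\sqrt2&|\hat E|\\
(\hat f,\chi_i),\ i=1,2,3&0&\omega_i/\sqrt2&|\hat m_i|\\
(\hat f,\chi_0)&1&-1/\sqrt2&|\hat n|\\
(\hat f,y)&1&\ii(\Lambda_+,y)/\sqrt2&C\|\Po\hat f\|
\end{array}
\]
The last value of $\ell_1$ is a nonzero constant, by \eqref{Ly}. Set
$d=d'=|\hat n_0(0)|$ if $\rho=\frac14$. Set $d=|\hat m_0(0)|$ and
$d'=|\hat q_0(0)|$ if $\rho=\frac34$.

\begin{thm}\label{linlow}
Let $f=e^{tB}f_0$ with $f_0\in L^2\cap L^{2,1}$. For each $\ell$ in the table,
\begin{equation}\label{low}
\liminf_{t\to\infty}t^{\rho+k/2}\|\ell(\hat f)\|_2\ge cd,\qquad
\liminf_{t\to\infty}t^{3/4}\|q\|_2\ge cd' .
\end{equation}
In particular, if $d,d'>0$, the rates of Theorem~\ref{linup} with $\alpha=0$ are
attained by each of $f$, $E$, $m_1,m_2,m_3$, $n$, $\Po f$ and $q$.
\end{thm}

\begin{proof}
The contribution of $S_2$ is negligible. As $s\to0$, the vector
$s^{3/2-2\rho}U\hat f_0$ tends to $\hat n_0(0)\chi_0$ if $\rho=\frac14$, and to
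$\hat f_0(0)$ if $\rho=\frac34$. So every $s^{3/2-2\rho}c_j$ has a limit. For
$j=1$ the limit is $-\hat n_0(0)/\sqrt2$ or $\hat m_0(0)\cdot\omega/\sqrt2$,
respectively. Its product with $\ell_1(\omega)$ has norm at least $cd$ in
$L^2(\mathbb S^2)$. Lemma~\ref{gauss} with $p=2\rho-\frac32+k$ gives the first
bound.

For $q$, take $p=0$ and $A_j=c_j(\psi_j,\chi_4)$. If $\rho=\frac14$, then
$A_{\pm1}\to\hat n_0(0)/\sqrt6$, $A_0\to\hat q_0(0)-\sqrt{2/3}\,\hat n_0(0)$ and
$A_2=A_3=0$. If $\rho=\frac34$, then $A_0\to\hat q_0(0)$ and the other $A_j$ tend
to zero. Lemma~\ref{gauss} applies in both cases.
\end{proof}

\section{The nonlinear problem}\label{s4}

Fix $N\ge4$ and a weight \eqref{w} with $l\ge1$, $0<b\le\frac14$ and $a>0$. When
$\gamma=1$ we also allow $a=0$; the choice $w=\la v\ra$ is then the hard sphere
setting of \cite{LYZ}. Let
\[
\|f\|_{N,w}^2=\sum_{|\alpha|+|\beta|\le N}\|w\,\pt_x^\alpha\pt_v^\beta f\|_2^2 .
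\]
By the solution of \eqref{eq} we mean the real solution given by the standard
local theory \cite{Guo02,DYZ}. Its norm $\|f(t)\|_{N,w}+\|E(t)\|_2$ is
continuous, it satisfies the usual energy identities, and it can be continued
while this norm is small. The a priori bounds below show in particular that it
is global. We keep the convention \eqref{rho}.

\begin{thm}\label{up}
Suppose that $\|f_0\|_{N,w}+\|f_0\|_{L^{2,1}}\le\delta_0$, with $\delta_0$ small
enough. Then, for $k=0,1$,
\begin{gather*}
\|\nabla_x^k(m,q,E)\|_2\lesssim\delta_0(1+t)^{-\rho-k/2},\qquad
\|\nabla_x^kn\|_2\lesssim\delta_0(1+t)^{-\rho-1/2-k/2},\\
\|f\|_{N,w}\lesssim\delta_0(1+t)^{-\rho},\qquad
\|\Po f\|_{N,w}+\|\nabla_x\Pz f\|_{L^2_vH^{N-1}_x}\lesssim\delta_0(1+t)^{-\rho-1/2}.
\end{gather*}
If $n_0\equiv0$, then also $\|\nabla_x\Po f\|_2\lesssim\delta_0(1+t)^{-7/4}$.
\end{thm}

\begin{thm}\label{main}
Let $f_0$ be as in Theorem~\ref{up} and let $d_0>0$. Assume one of the following:
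\begin{enumerate}
\item[\rm(i)] $|\hat n_0(0)|\ge d_0$, and put $\rho=\frac14$;
\item[\rm(ii)] $n_0\equiv0$, $|\hat m_0(0)|\ge d_0$ and $|\hat q_0(0)|\ge d_0$,
and put $\rho=\frac34$.
\end{enumerate}
Then, for all sufficiently large $t$ and $i=1,2,3$,
\begin{align*}
cd_0(1+t)^{-\rho}&\le\ \|m_i\|_2,\ \|\nabla_x\Phi\|_2,\ \|f\|_{N,w}\ \le C\delta_0(1+t)^{-\rho},\\
cd_0(1+t)^{-\rho-1/2}&\le\ \|n\|_2,\ \|\Po f\|_2\ \le C\delta_0(1+t)^{-\rho-1/2}.
\end{align*}
In case {\rm(ii)}, also $cd_0(1+t)^{-3/4}\le\|q\|_2\le C\delta_0(1+t)^{-3/4}$.
\end{thm}

On an interval $[0,T]$ of existence, let $X=X(T)$ be the supremum of
\[
(1+t)^\rho\big(\|f\|_{N,w}+\|E\|_2\big)
+(1+t)^{\rho+\frac12}\big(\|\nabla_xf\|_{N-1,w}+\|\Po f\|_{N,w}+\|n\|_2\big)
+(1+t)^{\rho+1}\|\nabla_xn\|_{H^{N-2}} .
\]
We use freely that $\|\nabla_x^{k+1}E\|_2=\|\nabla_x^kn\|_2$. Sobolev
inequalities in $x$ are applied to $L^2_v$-valued functions.

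\subsection{The nonlinear terms}

\begin{lem}\label{coll}
For every weight \eqref{w} and all real $f,g$, uniformly in $t$,
\begin{align}
\|\nu^{-1/2}w\pt_v^\beta\Gamma(f,g)\|&\lesssim\sum_{\beta_1+\beta_2\le\beta}
\Big(\|\nu^{1/2}w\pt_v^{\beta_1}f\|\|w\pt_v^{\beta_2}g\|
+\|w\pt_v^{\beta_1}f\|\|\nu^{1/2}w\pt_v^{\beta_2}g\|\Big),\label{Gam}\\
(w\pt_v^\beta Lg,w\pt_v^\beta g)&\le-\tfrac12\|\nu^{1/2}w\pt_v^\beta g\|^2
+C\sum_{|\beta'|<|\beta|}\|\nu^{1/2}w\pt_v^{\beta'}g\|^2+C\|g\|^2 .\label{Lw}
\end{align}
\end{lem}

\begin{proof}
Write $\Gamma(f,g)=\iint\cK\sqrt{M_*}\,(f_*'g'-f_*g)$ and use $v_*-v$ as the
integration variable. Then derivatives in $v$ fall only on $\sqrt M$, $f$ and
$g$. It suffices to treat $\beta=0$, with $\sqrt{M_*}$ replaced by any function
bounded by $CM_*^{1/4}$. We have $w(v)\le w(v')w(v_*')$ and
$\iint\cK M_*^{1/2}\lesssim\nu$. By the Cauchy-Schwarz inequality and the change
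of variables $(v,v_*)\mapsto(v',v_*')$,
\[
\|\nu^{-1/2}w\Gamma(f,g)\|^2\lesssim\iiint\cK\,|wf|^2(v_*)\,|wg|^2(v)\,d\Omega\,dv_*\,dv .
\]
Since $\cK\lesssim\nu(v)+\nu(v_*)$, this proves \eqref{Gam}.

Apply the same computation to $Lg=\Gamma(\sqrt M,g)+\Gamma(g,\sqrt M)$. It gives
\[
\|\nu^{-1/2}w[\pt_v^\beta,L]g\|\lesssim\sum_{|\beta'|<|\beta|}\|\nu^{1/2}w\pt_v^{\beta'}g\| .
\]
Next, \eqref{K} gives
$\|wK\pt_v^\beta g\|\le CR^{-1}\|w\pt_v^\beta g\|+C_R\|K\pt_v^\beta g\|$ for any
$R\ge1$. The compact operator $K$ is a norm limit of operators with
$C_c^\infty$ kernels, against which we can integrate by parts. Hence
$\|wK\pt_v^\beta g\|\le\eta\|w\pt_v^\beta g\|+C_\eta\|g\|$ for every $\eta>0$,
and \eqref{Lw} follows.
\end{proof}

Let $\tilde f=f-e^{tB}f_0=\int_0^te^{(t-\tau)B}G(\tau)\,d\tau$, with field
$\tilde E$ and moments $\tilde n,\tilde q$. Put
\[
\cG(t,\xi)=\|\hat G\|+|\widehat{E\otimes E}| .
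\]

\begin{lem}\label{duh}
For $0\le t\le T$ we have
\begin{equation}\label{G}
\sup_\xi\cG\lesssim X^2(1+t)^{-2\rho},\qquad
\|\cG\|_2+\|G\|_{L^2_vH^{N-1}_x}\lesssim X^2(1+t)^{-2\rho-3/4},
\end{equation}
and
\begin{align}
\|\nabla_x^k\tilde f\|_2+\|\nabla_x^k\tilde E\|_2&\lesssim X^2(1+t)^{-\rho-k/2},
\qquad k=0,1,\label{d1}\\
\|\nabla_x\tilde n\|_{H^{N-2}}&\lesssim X^2(1+t)^{-\rho-1},\label{d2}\\
\|\nabla_x\Po\tilde f\|_2&\lesssim X^2(1+t)^{-7/4}\qquad\text{if }\rho=\tfrac34 .\label{d3}
\end{align}
For each functional $\ell$ of order $k$ in \eqref{ell},
\begin{equation}\label{d4}
\|\ell(\hat{\tilde f})\|_2\lesssim X^2(1+t)^{-\rho-k/2-1/2}\log(2+t).
\end{equation}
\end{lem}

\begin{proof}
With the weight $\la v\ra^{1/2}$, \eqref{Gam} gives
$\|\Gamma(f,g)\|\lesssim\|\la v\ra f\|\|\la v\ra g\|$. Thus, pointwise in $x$,
\[
\|\pt_x^\alpha G\|\lesssim\sum_{\alpha'+\alpha''=\alpha}u_{\alpha'}u_{\alpha''},\qquad
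u_\alpha=\|w\pt_x^\alpha f\|+\|\nabla_v\pt_x^\alpha f\|+|\pt_x^\alpha E| .
\]
Also $|E\otimes E|\le u_0^2$. We have $\|u_0\|_2\lesssim X(1+t)^{-\rho}$ and
\[
\|u_0\|_{L^4}\lesssim\|u_0\|_2^{1/4}\|\nabla_xu_0\|_2^{3/4}\lesssim X(1+t)^{-\rho-3/8}.
\]
This proves \eqref{G} for the undifferentiated terms. For
$1\le|\alpha|\le N-1$, we may assume $|\alpha'|\le|\alpha''|$. Then
$\alpha''\ne0$ and $|\alpha'|\le N-3$. Using
$\|u\|_{L^\infty}\lesssim\|\nabla u\|_{H^1}$, we get
$\|u_{\alpha'}\|_{L^\infty}\|u_{\alpha''}\|_2\lesssim X^2(1+t)^{-2\rho-1}$. This
completes \eqref{G}.

Integration by parts in $v$ gives
\[
(G,\chi_0)=0,\qquad
(G,v\sqrt M)=nE=\operatorname{div}\big(E\otimes E-\tfrac12|E|^2I\big),\qquad
(G,\chi_4)=\sqrt{2/3}\,E\cdot m .
\]
Hence $\|\hat G\|_\xi=\|\hat G\|$, and \eqref{psi} shows that
\begin{equation}\label{amp}
(\hat G,\bar\psi_j)_\xi=O(s\cG)\quad(j\ne0),\qquad
(\hat G,\bar\psi_0)_\xi=\sqrt{2/3}\,\widehat{E\cdot m}+O(s\cG)=O(\cG).
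\end{equation}
Since $\ell_0=0$ in \eqref{ell}, it follows that
\[
\|S_1(t)\hat G\|_\xi+s^{-1}\|\Po S_1(t)\hat G\|+s^{-k-1}|\ell(S_1(t)\hat G)|
\lesssim e^{-cs^2t}\cG .
\]
So the contributions of $S_1$ to \eqref{d1}, \eqref{d2}, \eqref{d3} and
\eqref{d4} are bounded by $I_k$, $I_3$, $I_2$ and $I_{k+1}$ respectively, where
\[
I_p=\int_0^t\|s^pe^{-cs^2(t-\tau)}\cG(\tau)\|_{L^2(s\le r_0)}\,d\tau .
\]
For $\tau<t/2$, use \eqref{heat} and the first bound in \eqref{G}. For
$\tau>t/2$, use the second bound and
$s^pe^{-cs^2(t-\tau)}\lesssim(1+t-\tau)^{-p/2}$. The result is
\begin{equation}\label{Ip}
I_p\lesssim X^2(1+t)^{-\rho-p/2}+X^2(1+t)^{-2\rho-3/4}\int_0^t(1+\tau)^{-p/2}\,d\tau .
\end{equation}
As $2\rho+\frac34\ge\rho+1$, this is sufficient in all four cases. By
Theorem~\ref{split} and \eqref{G}, the contribution of $S_2$ to each of them is
$O(X^2(1+t)^{-\rho-1})$.
\end{proof}

\subsection{The energy estimate}

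Let $f^\flat$ be the part of $f$ with frequencies $s\le r_0$, and let
$E^\sharp=E-E^\flat$. Split
\[
f=f_*+h,\qquad f_*=\Pz f^\flat .
\]

\begin{lem}\label{energy}
If $X$ is small enough, there is a functional $\cE$ comparable to
$\|h\|_{N,w}^2$ such that
\[
\Dt\cE+c\,\cE\lesssim Y^2,\qquad Y=\|\nabla_xf\|_2+\|G\|_2 .
\]
\end{lem}

\begin{proof}
Put $\tnu=\nu+ab|v|(1+t)^{-1-b}$. Our assumptions on $w$ give
\begin{equation}\label{tnu}
1+\la v\ra(1+t)^{-5/4}\lesssim\tnu\lesssim w .
\end{equation}
Let $\pt=\pt_x^\alpha\pt_v^\beta$ with $|\alpha|+|\beta|\le N$, and let
$D=\sum_\pt\|\tnu^{1/2}w\pt h\|_2^2$.

\emph{Step 1: the equation for $h$.}
We have $\pt_tf_*=-\Pz(v\cdot\nabla_xf^\flat)+E^\flat\cdot v\sqrt M+\Pz G^\flat$.
Subtracting this from \eqref{eq} and differentiating gives
\begin{equation}\label{heq}
\pt_t\pt h=\pt Bh+\cN\pt h+H_\pt,\qquad
Bh=Lh-v\cdot\nabla_xh+E^\sharp\cdot v\sqrt M,
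\end{equation}
where
\begin{align*}
H_\pt&=[\pt,\cN]h+\pt\big(\Gamma(h,h)+\Gamma(f_*,h)+\Gamma(h,f_*)\big)+\pt\mathcal R,\\
\mathcal R&=\Pz(v\cdot\nabla_xf^\flat)-v\cdot\nabla_xf_*+\cN f_*+\Gamma(f_*,f_*)-\Pz G^\flat .
\end{align*}
We claim that
\begin{equation}\label{Hest}
\|H_\pt\|_2\lesssim\|\tnu^{-1/2}wH_\pt\|_2\lesssim XD^{1/2}+Y .
\end{equation}
The first inequality follows from \eqref{tnu}. For the second, we treat the
three parts of $H_\pt$ in turn.

The function $f_*$ has bounded frequencies and takes values in $N_0$. Since
$s^{-1}\in L^2(s\le r_0)$, its coefficients and their $x$-derivatives are
$O(\|\nabla_xf\|_2)$ in $L^\infty$. With \eqref{Gam}, this shows that
$\pt\mathcal R$ contributes $O(Y)$.

In the terms with $\Gamma$, one factor carries at most $N/2\le N-2$ derivatives.
We put it in $L^\infty_x$ and get $O(XD^{1/2})$ from \eqref{Gam}.

In $[\pt,\cN]h$, the terms with $E$ undifferentiated have no factor $v$, and
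contribute $O(\|E\|_{L^\infty}D^{1/2})$. Every other term is bounded by
$\la v\ra|\pt_x^{\alpha'}E|$ times a derivative of $h$ of order at most
$N+1-|\alpha'|$, where $1\le|\alpha'|\le N$. Use
$L^\infty_x\times L^2_x$ if $|\alpha'|=1$, $L^3_x\times L^6_x$ if $|\alpha'|=2$,
and $L^2_x\times L^\infty_x$ otherwise. In each case the norm of
$\pt_x^{\alpha'}E$ is at most $C\|\nabla_xn\|_{H^{N-2}}\le CX(1+t)^{-5/4}$. By
\eqref{tnu}, these terms also contribute $O(XD^{1/2})$. This proves
\eqref{Hest}.

\emph{Step 2: spatial derivatives.}
Take $Z(\xi)$ from Lemma~\ref{high} for $s>r_0$, and $Z(\xi)=0$ for $s\le r_0$.
Then
\[
\re(\hat B\hat h,\hat h+Z\hat h)\le-c\|\hat h\|^2
\]
for every $\xi\ne0$. For $s\le r_0$ this follows from \eqref{H}, because
$\Pz\hat h=0$ there. View $Z$ as a Fourier multiplier and set
\[
\cE_0=\sum_{|\alpha|\le N}\int(\pt_x^\alpha h,\pt_x^\alpha h+Z\pt_x^\alpha h)\,dx,
\]
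which is comparable to $\|h\|^2_{L^2_vH^N_x}$. Since $Z$ has range in
$\mathcal P$, integration by parts in $v$ gives
$|\int(\cN u,u+Zu)\,dx|\lesssim\|E\|_{L^\infty}\|wu\|_2^2$ for real $u$. Hence
\eqref{heq} and \eqref{Hest} yield
\begin{equation}\label{E0}
\Dt\cE_0+c\|h\|^2_{L^2_vH^N_x}\lesssim XD+Y^2 .
\end{equation}

\emph{Step 3: weights and velocity derivatives.}
The factor $e^{-\Phi}$ cancels the term $\frac12v\cdot E$ in $\cN$. Precisely,
\begin{multline*}
\iint e^{-\Phi}w^2u\,(\pt_t+v\cdot\nabla_x-\cN)u
=\frac12\Dt\|e^{-\Phi/2}wu\|_2^2\\
+\iint e^{-\Phi}w^2u^2\Big(\tnu-\nu+\tfrac12\Phi_t-E\cdot\nabla_v\log w\Big).
\end{multline*}
Here $|\nabla_v\log w|\le l+a$. Since $n_t=-\operatorname{div}m$ and
$(s\la s\ra)^{-1}\in L^2(\R^3)$,
\[
\|\Phi\|_{L^\infty}+\|\Phi_t\|_{L^\infty}+\|E\|_{L^\infty}
\lesssim\|E\|_{H^2}+\|m\|_{H^1}\lesssim X .
\]
Take $u=\pt h$ and use \eqref{heq}, \eqref{Lw} and \eqref{Hest}. The commutator
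$[\pt,v\cdot\nabla_x]h$ has total order at most $N$ and only $|\beta|-1$ velocity
derivatives. Also $\|E^\sharp\|_{H^N}\lesssim\|h\|_{L^2_vH^N_x}$. We obtain
\begin{equation}\label{Ew}
\Dt\|e^{-\Phi/2}w\pt h\|_2^2+c\|\tnu^{1/2}w\pt h\|_2^2
\lesssim\sum_{\pt'}\|\tnu^{1/2}w\pt'h\|_2^2+\|h\|^2_{L^2_vH^N_x}+XD+Y^2 ,
\end{equation}
where $\pt'$ runs over the derivatives of order at most $N$ with fewer than
$|\beta|$ velocity derivatives. Now set
\[
\cE=\cE_0+\sum_\pt\eta^{|\beta|+1}\|e^{-\Phi/2}w\pt h\|_2^2 .
\]
For a small fixed $\eta>0$, \eqref{E0} and \eqref{Ew} give
$\Dt\cE+cD\lesssim XD+Y^2$. Since $\cE\lesssim D$, the lemma follows for small
$X$.
\end{proof}

\subsection{Proof of the decay rates}

\begin{proof}[Proof of Theorem~\ref{up}]
Suppose that $X$ is small enough for Lemma~\ref{energy}. Theorem~\ref{linup} and
Lemma~\ref{duh} give
\[
(1+t)^\rho\big(\|f\|_2+\|E\|_2\big)+(1+t)^{\rho+\frac12}\big(Y+\|n\|_2\big)
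+(1+t)^{\rho+1}\|\nabla_xn\|_{H^{N-2}}\lesssim\delta_0+X^2 .
\]
Lemma~\ref{energy} and Gronwall's inequality then give
$\|h\|_{N,w}\lesssim(\delta_0+X^2)(1+t)^{-\rho-1/2}$. Moreover,
\[
\|f\|_{N,w}\lesssim\|h\|_{N,w}+\|f\|_2,\qquad
\|\nabla_xf\|_{N-1,w}+\|\Po f\|_{N,w}\lesssim\|h\|_{N,w}+\|\nabla_xf\|_2 .
\]
Therefore $X\lesssim\delta_0+X^2$. Since $X(0)\lesssim\delta_0$, continuity shows
that $X(T)\lesssim\delta_0$ for all $T$ if $\delta_0$ is small. This contains
every assertion except the last, which follows from \eqref{d3} and
Theorem~\ref{linup}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The upper bounds are part of Theorem~\ref{up}. By \eqref{d4}, the first lower
bound in \eqref{low} also holds for the nonlinear solution. This gives the lower
bounds for $E$, $m_i$, $n$ and $\Po f$, and hence for $\|f\|_{N,w}$.

It remains to show that $\|\tilde q\|_2=o(t^{-3/4})$ in case (ii). By
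\eqref{amp}, \eqref{G} and \eqref{Ip} with $p=1$, the Fourier transform of
$\tilde q$ equals
\[
\Psi(t,\xi)=1_{\{s\le r_0\}}\sqrt{2/3}\int_0^{t/2}e^{\lambda_0(s)(t-\tau)}\,
\widehat{E\cdot m}(\tau,\xi)\,d\tau
\]
up to an error $O(t^{-5/4})$ in $L^2$. Put $\xi=\zeta/\sqrt t$. The integrand is
then bounded by $Ce^{-c|\zeta|^2}(1+\tau)^{-3/2}$, so dominated convergence gives
\[
\lim_{t\to\infty}t^{3/4}\|\Psi(t)\|_2=C\,\Big|\int_0^\infty\!\!\int_{\R^3}E\cdot m\,dx\,d\tau\Big| .
\]
From $\Delta_x\Phi_t=-\operatorname{div}m$ we get
$\int E\cdot m\,dx=-\frac12\Dt\|E\|_2^2$. Now $E(0)=0$ because $n_0\equiv0$, and
$\|E(t)\|_2\to0$. So the limit is zero, and the second bound in \eqref{low}
finishes the proof.
\end{proof}

\section{Further remarks}\label{s5}

In the numbering of the 2014 preprint \cite{LYZ}, our Theorems~\ref{spec},
\ref{split}, \ref{linup} and \ref{linlow} give Theorems 2.11, 3.4, 3.5 and 3.6.
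Theorem~\ref{up} gives Theorems 4.1 and 4.4. Theorem~\ref{main} gives Theorem
4.2 together with its analogue for hard potentials. We do not treat the
comparison with the Navier-Stokes-Poisson system in Section 5 of that paper.

The hypotheses for our lower bounds are weaker than those of \cite{LYZ}. In case
(i), that paper assumes $|\hat n_0|\ge d_0$ on the whole ball $|\xi|\le r_0$,
together with a condition on $\hat q_0$. We need only a nonzero total charge. In
case (ii), it assumes $|\hat m_0\cdot\omega|\ge d_0$ and $|\hat q_0|\ge d_0$ on
that ball, which implies (ii) by continuity. The first of these two conditions
cannot actually hold for $f_0\in L^{2,1}$, as one sees by taking
$\omega\perp\hat m_0(0)$ and letting $s\to0$. Condition (ii) does hold, for
example for small multiples of $e^{-|x|^2}(\chi_1+\chi_4)$.

Finally, no relation between $d_0$ and $\delta_0$ is required in
Theorem~\ref{main}, because the nonlinear correction to each tested quantity
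decays strictly faster than the linear part. The lower bounds take the form
$C_1\delta_0$ used in \cite{LYZ} with $C_1=cd_0/\delta_0$.

\end{document}
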